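\documentclass[]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\tv}[1]{\left\| #1 \right\|_{TV}}

\begin{document}

\title{A Short Proof of the\\ Distributed Channel Synthesis Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cuff's theorem on distributed channel synthesis gives the rates of communication and common randomness at which a discrete memoryless channel can be imitated in total variation. We give a short, self-contained proof of the whole theorem, including the cardinality bound and the exponential decay of the error.

Both halves compare the synthetic channel directly with a genuine one. For achievability, the harmonic mean of the two joint distributions has a closed form, and one application of Jensen's inequality yields both rate conditions, with no soft covering lemma or typical set. For the converse, a genuine output is coupled to the synthetic one before any information quantity is computed. The information inequalities then need no correction terms, and the argument extends to all Polish alphabets.
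\end{abstract}

\begin{IEEEkeywords}
Channel simulation, channel synthesis, common information, coupling, likelihood encoder, total variation distance.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{H}{ow} many bits must cross a noiseless link before it can pass for a noisy channel? How many of them can be replaced by coin flips that the two ends already share? Cuff \cite{cuff} found the exact trade-off between these resources, as did Bennett, Devetak, Harrow, Shor, and Winter \cite{bdhsw} independently. Wyner's common information \cite{wyner} lies at one end of it. Mutual information lies at the other, as in the reverse Shannon theorem \cite{bsst}. This paper gives a short proof of Cuff's theorem.

The achievability proof in \cite{cuff} builds an idealized distribution from a random codebook, applies the soft covering lemma to it twice, and transfers the conclusions to the actual code. The lemma is proved by truncating to a typical set and bounding a variance, and its exponent takes a further calculation. The method of types \cite{bdhsw} and random binning \cite{osrb} offer other routes. The covering lemma has since been shortened and sharpened \cite{hou-kramer}, \cite{yassaee19}, and it remains the standard tool. See the monographs \cite{yu-tan-book}, \cite{li-book} and the recent survey \cite{hamdi-gunduz}.

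The converse in \cite{cuff} has its own overhead. The output of a code is only approximately i.i.d., so single-letterization leaves terms that measure memory and dependence on the time index. These are controlled by a quantitative continuity bound for entropy. The result is a perturbed rate region for a perturbed channel, which must then be shown to shrink to the right one.

We avoid these steps by placing a genuine channel next to the synthetic one. For achievability, we attach a message and common randomness to a genuine input-output pair. The resulting distribution differs from that of the code only in a denominator, and the whole analysis is the estimate of one sum. For the converse, we attach a genuine output to the code. Every sequence that enters an information quantity is then exactly i.i.d., and the only trace of the approximation is the probability that the two outputs disagree. The tools needed are the Cauchy--Schwarz and Jensen inequalities, the chain rule, linear dependence, and compactness of a simplex.

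Several ingredients are borrowed. The code, with its likelihood encoder, is Cuff's, and so is the auxiliary variable in the converse. Conditioning on one codeword and averaging the others inside a denominator is the technique of Yassaee, Aref, and Gohari \cite{yag}. The inequality between total variation and the harmonic mean is a form of the nearest-neighbor bound of Cover and Hart \cite{cover-hart}. The cardinality bound is the usual Carath\'eodory argument \cite{csiszar-korner}. Couplings have been used to correct output distributions in achievability proofs \cite{saldi}, and relaxed Markov constraints appear in \cite{gastpar-sula} and \cite{tyagi-watanabe}. We have not seen a coupling used to open the converse as it is here, and we regard this as the main new step.

The closest precedent for our direct part is Yassaee's extension of \cite{yag} to distribution approximation by means of fidelity \cite{yassaee15}. We cite that work from memory. It may well contain a bound comparable to Lemma~\ref{lemma single use}, and we claim no priority for bounds of this type. Our variant chooses the distance so that a single sum is left in the denominator.

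The theorem is stated in \S\ref{section main} and proved in \S\ref{section achievability} and \S\ref{section converse}. An extension to general alphabets is stated in \S\ref{section extension} and proved in the appendix. The main proof does not depend on it.

\section{Main Result}
\label{section main}

\subsection{Encoder and Decoder}

Fix finite alphabets ${\cal X}$ and ${\cal Y}$, an input distribution $Q_X$, and a channel $Q_{Y|X}$. Write $Q_{X,Y} = Q_X Q_{Y|X}$, and let a superscript $n$ on a distribution denote its $n$-fold product. Rates are non-negative, logarithms are to base two, and $[m] = \{1,\dots,\lfloor m \rfloor\}$.

\begin{definition}
An $(R,R_0,n)$ {\em code} is a pair of conditional distributions $F_{J|X^n,K}$ and $G_{Y^n|J,K}$, with message $J \in [2^{nR}]$ and common randomness $K \in [2^{nR_0}]$. Its {\em induced distribution} $P$ is obtained by drawing $X^n \sim Q_X^n$ and an independent uniform $K$, then $J$ from the encoder $F$, and then $Y^n$ from the decoder $G$.
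\end{definition}

In particular, $X^n - (J,K) - Y^n$ is a Markov chain under $P$.

\subsection{Tolerance}
\label{subsection tolerance}

The total variation between probability mass functions is $\tv{p-q} = \frac12 \sum |p-q|$. It does not increase on passing to marginals. Also, $p$ and $q$ have a {\em maximal coupling}, under which the two variables differ with probability $\tv{p-q}$: put mass $\min\{p,q\}$ on the diagonal and couple the remainders in any way.

\begin{definition}
The {\em error} of a code is $\| P_{X^n,Y^n} - Q_{X,Y}^n \|_{TV}$. A pair $(R,R_0)$ is {\em achievable} if there are $(R,R_0,n)$ codes whose error tends to zero as $n \to \infty$. The closure of the set of achievable pairs is ${\cal C}$.
\end{definition}

\subsection{Main Result}

Let ${\cal S}$ be the set of rate pairs $(R,R_0)$ for which some $(X,Y,U)$ satisfies
\begin{gather}
(X,Y) \sim Q_{X,Y}, \qquad X - U - Y, \label{eq:markov} \\
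R \geq I(X;U), \qquad R + R_0 \geq I(X,Y;U), \label{eq:rates} \\
|{\cal U}| \leq |{\cal X}||{\cal Y}| + 1. \label{eq:cardinality}
\end{gather}

\begin{theorem}[Cuff {\cite[Theorem~II.1]{cuff}}]
\label{theorem main}
${\cal C} = {\cal S}$. At every interior point of ${\cal C}$ there are codes whose error decays exponentially in $n$.
\end{theorem}

\section{Extension to General Alphabets}
\label{section extension}

Cuff points out that his converse is limited to finite alphabets and leaves a general one open. Yu and Tan \cite{yu-tan-exact} have since studied countable and continuous sources. Our converse has no correction terms involving alphabet sizes, and this lets it go through with no regularity condition on the source or the channel.

\begin{theorem}
\label{theorem general}
Let ${\cal X}$ and ${\cal Y}$ be Polish spaces, let $Q_{X,Y}$ be any Borel distribution, and let encoders and decoders be Markov kernels. Then ${\cal C}$ is the set of rate pairs for which \eqref{eq:markov} and \eqref{eq:rates} hold for some $U$ with values in a Polish space.
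\end{theorem}

No speed of convergence is claimed in this generality. The proof is in the appendix.

\section{Achievability}
\label{section achievability}

\subsection{Synopsis}

We prove a bound for one use of the channel and then apply it to a block. Let $Q$ be a distribution of $(X,Y,U)$ on finite sets that satisfies \eqref{eq:markov}. Ignoring values of $u$, $x$, and $(x,y)$ that have probability zero, define
\begin{equation}
a(u,x) = \frac{Q(x|u)}{Q(x)}, \qquad b(u,x,y) = \frac{Q(x,y|u)}{Q(x,y)}.
\end{equation}
For fixed $(x,y)$, each ratio has mean one when $u$ is drawn from $Q_U$.

\begin{lemma}[Single-Use Bound]
\label{lemma single use}
For all positive integers $M$ and $N$, there is a code of block-length one, with $M$ messages and $N$ values of common randomness, such that
\begin{equation}
\tv{P_{X,Y} - Q_{X,Y}}^2 \;\leq\; \E_Q \, \frac{\Delta}{2+\Delta},
\label{eq:single use}
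\end{equation}
where
\begin{equation}
\Delta = \frac{a(U,X)}{M} + \frac{b(U,X,Y)}{MN}.
\end{equation}
\end{lemma}

The next two subsections prove the lemma.

\subsection{Construction}

Draw codewords $u_{jk}$, for $j \in [M]$ and $k \in [N]$, independently from $Q_U$, and set
\begin{align}
A = A(x,k) &= \frac{1}{M} \sum_{j'} a(u_{j'k},x), \\
B = B(x,y) &= \frac{1}{MN} \sum_{j',k'} b(u_{j'k'},x,y).
\end{align}
Consider two distributions of $(X,Y,J,K)$.

{\em Synthetic:} Given $(x,k)$, the encoder sends $j$ with probability $a(u_{jk},x)/(MA)$. The decoder draws $y$ from $Q(y|u_{jk})$. This code induces $P$.

{\em Genuine:} Draw $(x,y)$ from $Q_{X,Y}$, and then choose $(j,k)$ with probability $b(u_{jk},x,y)/(MNB)$. Call the result $\Gamma$.

If a denominator is zero, the corresponding choice is made arbitrarily. Now put $\Upsilon(x,y,j,k) = Q(x,y|u_{jk})/(MN)$. Wherever $\Upsilon > 0$, both $A$ and $B$ are positive. Since $Q(x|u)Q(y|u) = Q(x,y|u)$, at these points
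\begin{equation}
P = \frac{\Upsilon}{A}, \qquad \Gamma = \frac{\Upsilon}{B}, \qquad \frac{P\,\Gamma}{P+\Gamma} = \frac{\Upsilon}{A+B}.
\label{eq:identity}
\end{equation}

\subsection{Synthesis Analysis}

The $(X,Y)$-marginal of $\Gamma$ is $Q_{X,Y}$. Therefore, with sums over the $(x,y,j,k)$ at which $P + \Gamma > 0$,
\begin{align}
\tv{P_{X,Y} - Q_{X,Y}}^2
&\leq \Big( \frac12 \sum |P-\Gamma| \Big)^2 \nonumber \\
&\stackrel{(a)}{\leq} \frac12 \sum \frac{(P-\Gamma)^2}{P+\Gamma} \nonumber \\
&= 1 - 2 \sum \frac{P\,\Gamma}{P+\Gamma} \nonumber \\
&\stackrel{(b)}{\leq} 1 - 2 \sum_{\Upsilon > 0} \frac{\Upsilon}{A+B}.
\label{eq:harmonic}
\end{align}
Here (a) is the Cauchy--Schwarz inequality with $\sum (P+\Gamma) = 2$, and (b) drops non-negative terms and uses \eqref{eq:identity}.

We now average the last sum over the codebook. Fix $(x,y,j,k)$ and condition on $u_{jk} = u$. This fixes $\Upsilon$. Every ratio in $A$ or $B$ that comes from another codeword still has mean one, so
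\begin{equation}
\E [\, A + B \mid u_{jk} = u \,] \;\leq\; 2 + \frac{a(u,x)}{M} + \frac{b(u,x,y)}{MN}.
\end{equation}
The right-hand side is $2 + \Delta$ evaluated at $(x,y,u)$. Jensen's inequality for $z \mapsto 1/z$ gives
\begin{align}
\E \sum_{\Upsilon>0} \frac{\Upsilon}{A+B}
&\geq \frac{1}{MN} \sum_{j,k} \sum_{x,y,u} \frac{Q(u)\,Q(x,y|u)}{2+\Delta} \nonumber \\
&= \E_Q \, \frac{1}{2+\Delta}.
\label{eq:jensen}
\end{align}
Some codebook does at least as well as the average, and \eqref{eq:harmonic} then gives \eqref{eq:single use}. \hfill $\blacksquare$

\subsection{Exponential Decay}
\label{subsection decay}

Suppose that $Q$ satisfies both inequalities in \eqref{eq:rates} strictly. Apply Lemma~\ref{lemma single use} to $Q^n$, with $M = \lfloor 2^{nR} \rfloor \geq 2^{nR-1}$ and $N = \lfloor 2^{nR_0} \rfloor \geq 2^{nR_0-1}$. The ratios for $Q^n$ are products of the single-letter ratios. For $0 < s \leq 1$, we have $\Delta/(2+\Delta) \leq \min\{1,\Delta/2\} \leq (\Delta/2)^s$, and $z \mapsto z^s$ is subadditive. Hence
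\begin{equation}
\tv{P_{X^n,Y^n} - Q_{X,Y}^n}^2 \;\leq\; \rho_1(s)^n + 2\rho_2(s)^n,
\label{eq:exponent}
\end{equation}
where
\begin{align}
\rho_1(s) &= \E_Q \big( 2^{-R} \, a(U,X) \big)^s, \\
\rho_2(s) &= \E_Q \big( 2^{-R-R_0} \, b(U,X,Y) \big)^s.
\end{align}
Both functions equal one at $s=0$. Their derivatives there are $(I(X;U) - R) \ln 2$ and $(I(X,Y;U) - R - R_0) \ln 2$, which are negative. So both are less than one for a small $s > 0$, and the error decays exponentially.

If $(R,R_0) \in {\cal S}$, the inequalities are strict at $(R+\delta,R_0)$ for every $\delta > 0$. Thus ${\cal S} \subset {\cal C}$. Every interior point of ${\cal S}$ has this form, so the error decays exponentially there. \hfill $\blacksquare$

\subsection{Comments}

The two terms of $\Delta$ are the contributions of one codeword to the averages $A$ and $B$. The rate conditions say that both contributions are negligible. We never need to show separately that either average is concentrated.

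The exponent in \eqref{eq:exponent} is not optimized. The soft covering estimates of \cite{cuff} can give a larger one, but Theorem~\ref{theorem main} asks only that it be positive.

\section{Converse}
\label{section converse}

We show that ${\cal C} \subset {\cal S}$, which completes the proof of Theorem~\ref{theorem main}.

\subsection{Cardinality Bound}

\begin{lemma}[Cardinality Bound]
\label{lemma cardinality}
Let $U$ and $V$ take finitely many values, and let $V_1$ and $V_2$ be functions of $V$. Keeping $P_{V|U}$ fixed, one can change $P_U$ so that $U$ takes at most $|{\cal V}|+1$ values, $P_V$ and $I(V_1;U)$ are unchanged, and $I(V_2;U)$ does not increase.
\end{lemma}

\begin{IEEEproof}
If the support of $U$ has more than $|{\cal V}|+1$ points, some nonzero vector $c$ on that support solves the $|{\cal V}|+1$ linear equations
\begin{equation*}
\sum_u c_u P_{V|U=u} = 0, \qquad \sum_u c_u H(V_1|U=u) = 0.
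\end{equation*}
Choose its sign so that $\sum_u c_u H(V_2|U=u) \geq 0$. The first equation implies $\sum_u c_u = 0$, so some $c_u$ is negative. Replace $P_U$ by $P_U + \theta c$, with the largest $\theta > 0$ that keeps it non-negative. This shrinks the support, preserves $P_V$ and $H(V_1|U)$, and does not decrease $H(V_2|U)$. Repeat as needed.
\end{IEEEproof}

\subsection{A Genuine Output}
\label{subsection coupling}

Let $(R,R_0) \in {\cal C}$ and $\epsilon > 0$. Take a code with error at most $\epsilon$ and rates at most $R+\epsilon$ and $R_0+\epsilon$.

For each $x^n$, form a maximal coupling of $P_{Y^n|X^n=x^n}$ with $\prod_t Q_{Y|X=x_t}$. After running the code, draw a second output $Z^n$ from the conditional distribution of this coupling given $(X^n,Y^n)$. The distribution of $(X^n,Y^n,J,K)$ is untouched. Since $X^n \sim Q_X^n$, the average over $x^n$ of the conditional total variation is the error of the code. Therefore
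\begin{equation}
(X^n,Z^n) \sim Q_{X,Y}^n, \qquad \Prob(Y^n \neq Z^n) \leq \epsilon.
\label{eq:coupling}
\end{equation}

\subsection{Single-Letter Bounds}
\label{subsection single letter}

Let $T$ be uniform on $[n]$ and independent of everything else, and put $U = (J,K,T)$. If $W^n$ is either of the i.i.d. sequences $X^n$ and $(X^n,Z^n)$, the chain rule gives
\begin{align}
I(W^n;J,K) &= \sum_{t=1}^n I(W_t;J,K,W^{t-1}) \nonumber \\
&\geq \sum_{t=1}^n I(W_t;J,K) \;=\; n I(W_T;U).
\label{eq:chain}
\end{align}
Because $K$ is independent of $X^n$,
\begin{align*}
I(X^n;J,K) &= I(X^n;J|K) \leq n(R+\epsilon), \\
I(X^n,Z^n;J,K) &\leq H(J,K) \leq n(R+R_0+2\epsilon).
\end{align*}
Write $(X,Y,Z)$ for $(X_T,Y_T,Z_T)$. These bounds, with \eqref{eq:coupling} and the chain $X^n - (J,K) - Y^n$, show that
\begin{equation}
\begin{gathered}
(X,Z) \sim Q_{X,Y}, \quad X - U - Y, \quad \Prob(Y \neq Z) \leq \epsilon, \\
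I(X;U) \leq R + \epsilon, \quad I(X,Z;U) \leq R + R_0 + 2\epsilon.
\end{gathered}
\label{eq:summary}
\end{equation}

\subsection{Passing to the Limit}

Apply Lemma~\ref{lemma cardinality} with $V = (X,Y,Z)$, $V_1 = X$, and $V_2 = (X,Z)$. This preserves \eqref{eq:summary}, the Markov chain included, because $P_{V|U}$ is unchanged. So $U$ may be taken in a fixed alphabet of size $|{\cal X}||{\cal Y}|^2+1$.

The distributions that satisfy \eqref{eq:summary} now form a nonempty closed subset of a fixed simplex, and these subsets decrease with $\epsilon$. By compactness, one distribution satisfies \eqref{eq:summary} for every $\epsilon > 0$. Under it, $Y = Z$ with probability one, so \eqref{eq:markov} and \eqref{eq:rates} hold. Lemma~\ref{lemma cardinality} with $V = V_2 = (X,Y)$ and $V_1 = X$ then gives \eqref{eq:cardinality}. Hence $(R,R_0) \in {\cal S}$. \hfill $\blacksquare$

\section{Summary}

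The achievability proof rests on the identity \eqref{eq:identity}, which turns the comparison of the synthetic and genuine channels into the estimate of one sum. The converse rests on where the approximation is placed. An error in the distribution of $(X^n,Y^n)$ has to be carried through $n$-letter entropies. After the coupling \eqref{eq:coupling}, the error is the probability of an event, and it passes to a single letter at no cost. This removes the entropy estimates, and with them the restriction to finite alphabets.

\appendix[Proof of Theorem~\ref{theorem general}]

{\em Achievability:} As in \S\ref{subsection decay}, we may assume that both inequalities in \eqref{eq:rates} are strict. Both informations are then finite, so the densities
\begin{equation*}
a = \frac{dQ_{U,X}}{d(Q_U \times Q_X)}, \qquad b = \frac{dQ_{U,X,Y}}{d(Q_U \times Q_{X,Y})}
\end{equation*}
exist, and their logarithms are $Q$-integrable. Use them in the construction of \S\ref{section achievability}. For almost every codebook, \eqref{eq:identity} holds $\Upsilon$-almost everywhere for the densities of $P$, $\Gamma$, and $\Upsilon$ with respect to their sum. Then \eqref{eq:harmonic} and \eqref{eq:jensen} hold with integrals in place of sums, which gives \eqref{eq:single use}. For $Q^n$, the law of large numbers gives $\Delta \to 0$ in probability. The error vanishes by bounded convergence.

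{\em Converse:} We use the following standard facts about the space of probability measures on a Polish space, with the weak topology (see \cite{billingsley} and \cite[Lemma~1.4.3]{dupuis-ellis}).
\begin{enumerate}
\item The space is Polish, and a subset is relatively compact if and only if it is tight (Prokhorov's theorem).
\item Taking marginals and forming products are continuous operations. Relative entropy $D(\cdot\|\cdot)$ and total variation are jointly lower semicontinuous.
\item If $\xi_i \to \xi$ in distribution and $f \geq 0$ is lower semicontinuous, then $\E f(\xi) \leq \liminf_i \E f(\xi_i)$.
\end{enumerate}

The coupling in \S\ref{subsection coupling} can be chosen measurably. Let $p$ and $q$ be the densities of $P_{X^n,Y^n}$ and $Q_{X,Y}^n$ with respect to their average $\mu$. Set $Z^n = Y^n$ with probability $\min\{1,q/p\}$, evaluated at $(X^n,Y^n)$. Otherwise draw $Z^n$ from the distribution proportional to $(q-p)^+(X^n,\cdot)\,\mu(\cdot|X^n)$. This gives \eqref{eq:coupling}, and \S\ref{subsection single letter} yields \eqref{eq:summary} without change. Only the passage to the limit must be replaced.

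Let $\pi_\epsilon$ be the conditional distribution of $(X,Z)$ given $U$ in \eqref{eq:summary}. It is a random probability measure on ${\cal X} \times {\cal Y}$, and we denote its marginals by $\pi_\epsilon^X$ and $\pi_\epsilon^Y$. It satisfies $\E \pi_\epsilon = Q_{X,Y}$ and
\begin{equation}
\begin{aligned}
\E\, D(\pi_\epsilon^X \| Q_X) &\leq R + \epsilon, \\
\E\, D(\pi_\epsilon \| Q_{X,Y}) &\leq R + R_0 + 2\epsilon, \\
\E \tv{\pi_\epsilon - \pi_\epsilon^X \times \pi_\epsilon^Y} &\leq 2\epsilon.
\end{aligned}
\label{eq:posterior}
\end{equation}
The first two lines restate the information bounds. For the third, note that given $U$, the pair $(X,Y)$ has distribution $\pi_\epsilon^X \times P_{Y|U}$. This is within $\Prob(Y \neq Z|U)$ of $\pi_\epsilon$, and $P_{Y|U}$ is within the same distance of $\pi_\epsilon^Y$.

The laws of the $\pi_\epsilon$ are tight. Indeed, given $\delta > 0$, choose compact sets $L_m$ with $Q_{X,Y}(L_m^c) \leq \delta 4^{-m}$. By Markov's inequality, with probability at least $1-\delta$ we have $\pi_\epsilon(L_m^c) \leq 2^{-m}$ for all $m \geq 1$. The measures with this property form a relatively compact set, by fact~1.

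Hence $\pi_\epsilon$ converges in distribution to some $\pi$ along a sequence $\epsilon \to 0$. Testing against bounded continuous functions gives $\E \pi = Q_{X,Y}$. By facts~2 and~3, $\pi$ satisfies \eqref{eq:posterior} with $\epsilon = 0$. Now take $U = \pi$, and given $U$, draw $(X,Y)$ from $\pi$. Then $(X,Y) \sim Q_{X,Y}$. The third line of \eqref{eq:posterior} says that $X - U - Y$ is a Markov chain, and the first two lines are \eqref{eq:rates}. \hfill $\blacksquare$

\begin{thebibliography}{99}

\bibitem{cuff}
P.~Cuff, ``Distributed channel synthesis,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~11, pp. 7071--7096, 2013, arXiv:1208.4415.

\bibitem{bdhsw}
C.~Bennett, I.~Devetak, A.~Harrow, P.~Shor, and A.~Winter, ``The quantum reverse Shannon theorem and resource tradeoffs for simulating quantum channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, pp. 2926--2959, 2014.

\bibitem{wyner}
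A.~Wyner, ``The common information of two dependent random variables,'' \emph{IEEE Trans. Inf. Theory}, vol.~21, no.~2, pp. 163--179, 1975.

\bibitem{bsst}
C.~Bennett, P.~Shor, J.~Smolin, and A.~Thapliyal, ``Entanglement-assisted capacity of a quantum channel and the reverse Shannon theorem,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~10, pp. 2637--2655, 2002.

\bibitem{osrb}
M.~Yassaee, M.~Aref, and A.~Gohari, ``Achievability proof via output statistics of random binning,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~11, 2014.

\bibitem{hou-kramer}
J.~Hou and G.~Kramer, ``Informational divergence approximations to product distributions,'' in \emph{Canadian Workshop on Inf. Theory}, 2013.

\bibitem{yassaee19}
M.~Yassaee, ``Almost exact analysis of soft covering lemma via large deviation,'' 2019, arXiv:1902.07956.

\bibitem{yu-tan-book}
L.~Yu and V.~Tan, ``Common information, noise stability, and their extensions,'' \emph{Found. Trends Commun. Inf. Theory}, 2022, arXiv:2211.01788.

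\bibitem{li-book}
C.~T. Li, ``Channel simulation: Theory and applications to lossy compression and differential privacy,'' \emph{Found. Trends Commun. Inf. Theory}, vol.~21, no.~6, pp. 847--1106, 2024.

\bibitem{hamdi-gunduz}
Y.~Hamdi and D.~G\"und\"uz, ``Lossy compression, realism, and coordination,'' 2026, arXiv:2608.12222.

\bibitem{yag}
M.~Yassaee, M.~Aref, and A.~Gohari, ``A technique for deriving one-shot achievability results in network information theory,'' in \emph{IEEE Int'l. Symp. on Inf. Theory (ISIT)}, 2013, arXiv:1303.0696.

\bibitem{cover-hart}
T.~Cover and P.~Hart, ``Nearest neighbor pattern classification,'' \emph{IEEE Trans. Inf. Theory}, vol.~13, no.~1, pp. 21--27, 1967.

\bibitem{csiszar-korner}
I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd~ed. Cambridge University Press, 2011.

\bibitem{saldi}
N.~Saldi, T.~Linder, and S.~Y\"uksel, ``Output constrained lossy source coding with limited common randomness,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~9, 2015, arXiv:1411.5767.

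\bibitem{gastpar-sula}
M.~Gastpar and E.~Sula, ``Relaxed Wyner's common information,'' in \emph{IEEE Information Theory Workshop (ITW)}, 2019.

\bibitem{tyagi-watanabe}
H.~Tyagi and S.~Watanabe, ``Strong converse using change of measure arguments,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~2, 2020.

\bibitem{yassaee15}
M.~Yassaee, ``One-shot achievability via fidelity,'' in \emph{IEEE Int'l. Symp. on Inf. Theory (ISIT)}, 2015.

\bibitem{yu-tan-exact}
L.~Yu and V.~Tan, ``Exact channel synthesis,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~5, 2020, arXiv:1810.13246.

\bibitem{billingsley}
P.~Billingsley, \emph{Convergence of Probability Measures}, 2nd~ed. Wiley, 1999.

\bibitem{dupuis-ellis}
P.~Dupuis and R.~Ellis, \emph{A Weak Convergence Approach to the Theory of Large Deviations}. Wiley, 1997.

\end{thebibliography}

\end{document}
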